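\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{notat}{Notations}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gr}{Gr}
\renewcommand{\k}{\Bbbk}
\renewcommand{\phi}{\varphi}
\newcommand{\GSpec}{G\text{-}\!\Spec}
\newcommand{\byG}{{:}G}
\newcommand{\byO}{{:}\Gamma^0}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
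\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\til}[1]{\widetilde{#1}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[Locally closed primes and homogeneous strata]
{Locally closed primes and homogeneous strata in noncommutative spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an affine group scheme over a field, acting on an associative
algebra $R$. For $G$ of finite dimension, we prove that an arbitrary prime
ideal $P$ of $R$ is locally closed in $\Spec R$ if and only if its $G$-core is
locally closed in $\GSpec R$ and $P$ is maximal in its $G$-stratum. Lorenz
proved this for rational primes and algebraic groups over algebraically closed
fields. Our hypothesis on $G$ is sharp: for every $G$ of infinite dimension the
statement fails, even for a rational maximal ideal.

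We also determine the $G$-strata, for all $G$ and $R$. If $G$ is of finite
type, then the stratum of a $G$-prime $I$ is homeomorphic to a homogeneous space
defined over the heart of $I$, and the hearts of the primes in the stratum are
the residue fields of this space. In general, the stratum is an inverse limit
of homogeneous spaces.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}
Let $\k$ be a field and let $G$ be an affine group scheme over $\k$ that acts
by automorphisms on an associative $\k$-algebra $R$. This means that $R$ is a
comodule algebra over the coordinate ring $\k[G]$. Rational actions of
algebraic groups are the main example. Gradings by abelian groups and locally
finite actions of cocommutative Hopf algebras are others.

Every ideal $I$ of $R$ contains a largest $G$-stable ideal, its \emph{core}
$I\byG$. A proper $G$-stable ideal is \emph{$G$-prime} if it contains a product
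of two $G$-stable ideals only when it contains one of them. The set $\Spec R$
of primes and the set $\GSpec R$ of $G$-primes carry Jacobson-Zariski
topologies, and taking cores is a continuous surjection
\[
\gamma \colon \Spec R \longrightarrow \GSpec R\,, \qquad P \mapsto P\byG\,.
\]
Its fibres $\Spec_I R = \gamma^{-1}(I)$ are the \emph{$G$-strata}. This article
describes the strata and compares the locally closed points of the two spaces.

\subsection{}
The \emph{heart} of a prime $P$ is the extended centroid $\cC(R/P)$, an
extension field of $\k$. A $G$-prime $I$ also has a heart, $\cC_G(R/I)$, which
embeds in $\cC(R/P)$ for each $P \in \Spec_I R$; see \S\ref{SS:heart}. For an
algebraic group over an algebraically closed field, $\cC_G(R/I)$ is the field
of invariants $\cC(R/I)^G$. One calls $P$ \emph{rational}, and $I$
\emph{$G$-rational}, if the heart is algebraic over $\k$. The rational primes
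form a subspace $\Rat R$ of $\Spec R$.

\subsection{}
Suppose that $\k$ is algebraically closed and $G$ is an affine algebraic group.
Lorenz \cite[Theorem 1]{L09} showed that a \emph{rational} prime $P$ is then
locally closed in $\Spec R$ if and only if $P\byG$ is locally closed in
$\GSpec R$. This extended results obtained under finiteness conditions on $R$
by M{\oe}glin and Rentschler \cite{MR81} and by Vonessen \cite{V98}. Rationality
is essential to the proof, which uses an embedding of $\cC(R/P\byG)$ in the
function field of $G$.

Our first theorem removes the restrictions on $P$ and $\k$, and it identifies
exactly the groups for which the result holds. Here $\dim G$ is the supremum of
the dimensions of the quotients of $G$ of finite type. A group scheme of finite
dimension need not be reduced, connected or of finite type.

\begin{thm} \label{T:main}
Assume that $\dim G < \infty$. For any prime ideal $P$ of $R$, with core
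$I = P\byG$, the following are equivalent:
\begin{enumerate}
\item $P$ is locally closed in $\Spec R$;
\item $I$ is locally closed in $\GSpec R$ and $P$ is maximal in $\Spec_I R$;
\item $I$ is locally closed in $\GSpec R$ and $\cC(R/P)$ is algebraic over
$\cC_G(R/I)$.
\end{enumerate}
If $\dim G = \infty$, on the other hand, then $G$ acts on some algebra $R$
having a rational maximal ideal $P$ such that $P\byG$ is not locally closed in
$\GSpec R$.
\end{thm}

For rational $P$, the condition on hearts in (c) is automatic, and we recover
the theorem of Lorenz. The implication (b) $\Rightarrow$ (a) is elementary and
appears, for algebraic groups, in \cite[Corollary 11]{L09}. The substance lies
in the converse.

\subsection{}
The second theorem describes the strata. For a torus, each stratum is the
spectrum of a Laurent polynomial algebra. This is due to Goodearl and Letzter
\cite{GL00} for noetherian $R$ and to Lorenz \cite{L14} in general. For a
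connected algebraic group over an algebraically closed field,
\cite[Theorem 9]{L09} identifies $\Spec_I R$ with the set of $G$-stable primes
of $\cC(R/I) \otimes \k(G)$. Lorenz, Nguyen and Yammine \cite{LNY} obtained a
similar description for ``integral'' actions of cocommutative Hopf algebras.
If $I$ is $G$-rational, then the rational primes in $\Spec_I R$ form one orbit
of the algebraic group $G$; see \cite[Theorem 22]{L08}, which builds on
\cite{MR81}, \cite{V98}. We show that, for every $I$, the entire stratum is an
orbit defined over the heart of $I$. For affine varieties, this is the generic
orbit of Rosenlicht \cite{R56}.

Let $F$ be an extension field of $\k$. By a \emph{homogeneous space over $F$}
we mean an $F$-scheme with an action of $G_F$ that becomes isomorphic, over some
extension field of $F$, to a coset space of a quotient of $G$ of finite type.
It need not be reduced or have an $F$-point. We write $|X|$ for the topological
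space of a scheme $X$ and $\kappa(x)$ for the residue field at $x$.

\begin{thm} \label{T:strata}
Let $G$ be arbitrary, let $I \in \GSpec R$, and put $F = \cC_G(R/I)$. There are
an inverse system $(X_V)$ of quasi-projective homogeneous spaces over $F$ and a
$G(\k)$-equivariant homeomorphism
\[
c = (c_V) \colon \Spec_I R \stackrel{\sim}{\longrightarrow} \varprojlim |X_V|
\]
such that $\cC(R/P) \cong \varinjlim \kappa(c_V(P))$ as $F$-fields for all
$P \in \Spec_I R$. Moreover:
\begin{enumerate}
\item If $G$ is of finite type, then the system is eventually constant. Thus
$\Spec_I R$ is homeomorphic to a single homogeneous space $X_I$ over $F$, and
hearts correspond to residue fields.
\item If $\dim G < \infty$, then every nonempty locally closed subset of
$\Spec_I R$ contains a maximal member of $\Spec_I R$. The maximal members are
the primes whose heart is algebraic over $F$.
\end{enumerate}
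\end{thm}

In particular, if $G$ is of finite type, then every stratum is a noetherian
space of dimension at most $\dim G$, and $\cC(R/P)$ is a finitely generated
extension of $\cC_G(R/P\byG)$ for every prime $P$ of every algebra $R$.

\subsection{}
The algebra $R$ satisfies the \emph{Dixmier-M{\oe}glin equivalence} if its
locally closed primes, its primitive ideals and its rational primes coincide.
In \cite[\S4.2]{L21}, Lorenz asks, for Hopf algebra actions, when the
\emph{equivariant} equivalence holds. In our setting, this says that the locally
closed $G$-primes, the cores of primitive ideals and the $G$-rational ideals
coincide. For algebraic groups over algebraically closed fields, he deduces it
from the ordinary equivalence together with the Nullstellensatz. The latter
means that primes are intersections of primitive ideals and that endomorphism
algebras of simple modules are algebraic over $\k$.

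\begin{cor} \label{C:DM}
Assume that $\dim G < \infty$.
\begin{enumerate}
\item All rational primes of $R$ are locally closed if and only if all
$G$-rational ideals are locally closed in $\GSpec R$.
\item All locally closed primes of $R$ are rational if and only if all locally
closed $G$-primes are $G$-rational.
\item The Dixmier-M{\oe}glin equivalence for $R$ implies the equivariant one.
The converse holds if $R$ satisfies the Nullstellensatz.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{T:strata}(b), every stratum has maximal members, and the
rational primes are the maximal members of the strata of the $G$-rational
ideals. By Theorem~\ref{T:main}, the locally closed primes are the maximal
members of the strata of the locally closed $G$-primes. This gives (a), (b) and
the first statement of (c). Under the Nullstellensatz, locally closed primes
are primitive and primitive ideals are rational \cite[Lemma 12]{L21}. Hence the
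second statement of (c) follows from (a).
\end{proof}

According to \cite[Corollary 2]{L09}, the orbit of a rational prime is locally
closed in $\Rat R$ provided the prime is locally closed in $\Spec R$. In
\S\ref{SS:orbits} we replace this sufficient condition by an exact one.

\begin{cor} \label{C:orbit}
Assume that $\k$ is algebraically closed and $\dim G < \infty$, and let
$P \in \Rat R$. The orbit $G(\k).P$ is locally closed in $\Rat R$ if and only if
the point $P$ is locally closed in $\Rat R$.
\end{cor}

\subsection{}
As in \cite{MR81}, \cite{V98}, \cite{L08} and \cite{L09}, we study a prime $P$
through the homomorphism $R \to (R/P) \otimes \k[G]$. We use it in two ways. In
Section~\ref{S:strata}, we record $P$ by the linear relations that hold among
elements of $R$ over the heart of $P$. These give points of Grassmannians, and
Capelli polynomials show that the orbit closures of these points depend only on
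$P\byG$. In Section~\ref{S:proof}, we use the fact that $(R/P) \otimes \k[G]$ is
generated by the image of $R$ and central elements. This leads to an analog for
$\gamma$ of Chevalley's theorem on images of morphisms
(Theorem~\ref{T:Chevalley}), from which the hard part of Theorem~\ref{T:main}
follows at once. Section~\ref{S:infinite} constructs the counterexamples.
Commutativity of $\k[G]$ is used throughout, and we make no claims about
coactions of other Hopf algebras.

\begin{notat}
Rings are associative with $1$, and $\otimes = \otimes_\k$. If $W$ is a
$\k$-vector space and $B$ is a commutative $\k$-algebra, then
$W_B = W \otimes B$. A $G$-stable ideal is called a \emph{$G$-ideal}. We put
$\bV(I) = \{ P \in \Spec R \mid P \supseteq I\}$, and we fix an algebraic
closure $\Omega$ of $\k$.
\end{notat}

\section{Preliminaries on group schemes} \label{S:groups}

\subsection{} \label{SS:dim}
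The Hopf algebra $\k[G]$ is the directed union of its finitely generated Hopf
subalgebras $\k[G_\alpha]$, and the morphisms $G \to G_\alpha$ and
$G_\beta \to G_\alpha$ are faithfully flat \cite[3.3, 14.1]{W79}. By definition,
$\dim G = \sup_\alpha \dim G_\alpha$.

Call a commutative algebra over a field \emph{almost affine} if it is integral
over a finitely generated subalgebra. Such an algebra is a Jacobson ring, and
its maximal ideals are the primes with algebraic residue field. If
$\dim G = \dim G_\alpha < \infty$, then each $G_\beta \to G_\alpha$ has finite
kernel and is therefore finite. Hence $\k[G]$ is almost affine in this case.

Let $G_\alpha^0$ be the identity component of $G_\alpha$ and put
\[
\Gamma^0 = \varprojlim G_\alpha^0(\Omega) \subseteq G(\Omega)\,, \qquad
\cO = \varinjlim \Omega\big[ (G_{\alpha,\Omega}^0)_{\mathrm{red}} \big]\,.
\]
The maps $G_\beta^0 \to G_\alpha^0$ are surjective, so the second limit is a
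union. Thus $\cO$ is a domain. It is a quotient of $\Omega \otimes \k[G]$, and
its set of $\Omega$-points is $\Gamma^0$.

\subsection{} \label{SS:action}
We write the coaction as $\Delta_R \colon R \to R \otimes \k[G]$,
$r \mapsto \sum r_0 \otimes r_1$. For a commutative $\k$-algebra $B$, an element
$g \in G(B)$ acts on $R_B$ by $g.(r \otimes b) = \sum r_0 \otimes g(r_1)b$. A
subspace $W \subseteq R$ is $G$-stable if
$\Delta_R(W) \subseteq W \otimes \k[G]$ or, equivalently, if $W_B$ is
$G(B)$-stable for all $B$. Taking $B = \k[G]$ and $g$ the identity map, we see
that a $G$-stable $W$ satisfies
\begin{equation} \label{E:stable}
\Delta_R(W)\,\k[G] = W \otimes \k[G]\,.
\end{equation}
Every finite subset of $R$ lies in a finite-dimensional $G$-stable subspace, and
$G$ acts on such a subspace through some $G_\alpha$.

The largest $G$-stable subspace of an arbitrary subspace $W$ is
\[
W\byG = \Delta_R^{-1}(W \otimes \k[G])\,.
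\]
This operation commutes with directed unions and with extension of the base
field. The core of a prime is clearly $G$-prime. Conversely, given a $G$-prime
$I$, Zorn's Lemma provides an ideal $P$ that is maximal subject to $P\byG = I$.
Since $(A\byG)(B\byG) \subseteq (AB)\byG$ for all ideals $A$ and $B$, this $P$
is prime. So $\gamma$ is surjective.

The closed subsets of $\GSpec R$ are the sets $\{ J \mid J \supseteq I \}$,
where $I$ is a $G$-ideal. The preimage of this set under $\gamma$ is $\bV(I)$.
In either spectrum, a point is locally closed if and only if it differs from the
intersection of all points that properly contain it.

\section{Ring theoretical preliminaries} \label{S:rings}

\subsection{} \label{SS:centroid}
A ring homomorphism $U \to S$ is \emph{centralizing} if $S$ is generated by the
image of $U$ and its centralizer. In that case, primes of $S$ contract to primes
of $U$.

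Let $U$ be a prime ring, $C = \cC(U)$ its extended centroid, and $\til U = UC$
its central closure. We will use the following known facts.
\begin{itemize}
\item[(C1)] $C$ is a field, and $\til U$ is prime with $\cC(\til U) = C$. The
elements of $C$ are the germs of bimodule maps from nonzero ideals of $U$ to
$U$. Nonzero ideals of $U$ have zero annihilator in $\til U$. See
\cite[Chapter 2]{BMM}.
\item[(C2)] A centralizing embedding $U \subseteq S$ of prime rings extends to
an embedding $\til U \subseteq \til S$ that sends $C$ into $\cC(S)$
\cite[Lemma 4]{L09}.
\item[(C3)] For a field $K \supseteq C$, the ring $\til U \otimes_C K$ is prime
with extended centroid $K$, and its nonzero primes meet $\til U$ nontrivially
\cite[Proposition 5]{L09}.
\item[(C4)] If $U$ is an algebra over a field, then the primes of $U[t]$ that
meet $U$ in $0$ form a poset isomorphic to $\Spec C[t]$
\cite[Propositions 5 and 6]{L09}.
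\item[(C5)] Elements $a_1,\dots,a_e \in \til U$ are linearly independent over
$C$ if and only if
\[
\sum_{\sigma \in S_e} \sgn(\sigma)\,
a_{\sigma(1)}u_1a_{\sigma(2)}u_2 \cdots a_{\sigma(e)}u_e \neq 0
\]
for some $u_1,\dots,u_e \in \til U$. This is the Capelli criterion
\cite[Theorem 2.3.7]{BMM}.
\end{itemize}
We also record a standard consequence of Zorn's Lemma.
\begin{itemize}
\item[(Z)] Let $f \colon U \to S$ be any ring homomorphism and let
$Q \in \Spec U$. An ideal of $S$ whose preimage is contained in $Q$ lies in a
prime of $S$ with the same property. Indeed, an ideal that is maximal with this
property is prime.
\end{itemize}

\subsection{}
The next proposition adapts the classical proof of Chevalley's theorem to
central extensions of prime rings.

\begin{prop} \label{P:LO}
Let $U \subseteq S$ be prime algebras over a field, with $S = UB$ for an almost
affine central subalgebra $B$ of $S$. For each nonzero ideal $E$ of $S$, there
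is a nonzero ideal $D$ of $U$ such that every prime of $U$ not containing $D$ is
the contraction of a prime of $S$ not containing $E$.
\end{prop}

\begin{proof}
All rings between $U$ and $S$ are prime, and the conclusion is transitive in
towers. So it suffices to treat two cases.

\emph{Case 1: $S = U[z]$ with $z$ central.} Write $S = U[t]/M$, where $M$ is
prime and $M \cap U = 0$. If $M = 0$, let $D$ be the ideal of coefficients of
the elements of $E$. For a prime $Q \nsupseteq D$, the prime $Q[t]$ does not
contain $E$.

Now let $M \neq 0$. Then $E \cap U \neq 0$. Otherwise, (Z) would give a chain
$0 \subsetneq M \subsetneq M'$ of primes of $U[t]$ meeting $U$ in $0$, contrary
to (C4). Let $m \ge 1$ be the least degree of a nonzero element of $M$. The
coefficients of $t^m$ in the elements of $M$ of degree at most $m$ form a
nonzero ideal $\Lambda$ of $U$. We claim that $QS \cap U = Q$ for every prime
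$Q \nsupseteq \Lambda$.

Let $u \in QS \cap U$, say $u \equiv p \pmod M$ with $p \in Q[t]$ of degree $n$.
Suppose that $n \ge m$ and let $p_n$ be the leading coefficient of $p$. Given
$a \in \Lambda$, choose $f = at^m + \cdots \in M$. Then $ua$ is congruent to
$pa - p_nft^{n-m}$, which lies in $Q[t]$ and has degree less than $n$. Repeating
this step, we find that each element of $u\Lambda^{n}$ is congruent to an
element of $Q[t]$ of degree less than $m$. By the choice of $m$, the two
elements are equal. Hence $u\Lambda^n \subseteq Q$, and so $u \in Q$. This
proves the claim. In view of (Z), we may take $D = \Lambda \cap E$.

\emph{Case 2: $B$ is integral over $B \cap U$.} Then $S$ is a directed union of
rings $S' = U[z_1,\dots,z_n]$ with $z_i \in B$, each of which is a finite
$U$-module. Some $S'$ meets $E$ nontrivially. Applying the case $M \neq 0$ above
$n$ times, we obtain $E \cap U \neq 0$. By lying over for finite centralizing
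extensions \cite{RS81}, every prime $Q$ of $U$ is the contraction of a prime of
$S'$. Hence $QS' \cap U = Q$ for all $S'$, and so $QS \cap U = Q$. By (Z), we
may take $D = E \cap U$.
\end{proof}

\section{Strata as homogeneous spaces} \label{S:strata}

In this section we prove Theorem~\ref{T:strata}. The group scheme $G$ is
arbitrary. We pass to $R/I$ and so assume that $0$ is a $G$-prime of $R$.

\subsection{} \label{SS:heart}
The heart $F = \cC_G(R)$ consists of the $G$-equivariant bimodule maps
$q \colon J \to R$, where $J$ is a nonzero $G$-ideal. Two maps are identified if
they agree on some nonzero $G$-ideal, and multiplication is composition; compare
\cite{M91}, \cite{L21}. A nonzero $q$ is injective, because
$(\Ker q)\,q(J) = 0$. Therefore $F$ is a division algebra.

Let $P \in \Spec_0 R$ and put
\[
L = \cC(R/P)\,, \qquad A = \til{R/P}\,, \qquad N_P = \Ker(R_L \to A)\,.
\]
For $q \colon J \to R$ as above, we have $J \nsubseteq P$ and
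$q(J \cap P)J = (J \cap P)q(J) \subseteq P$. Hence $q(J \cap P) \subseteq P$,
and $q$ induces an element of $L$ by (C1). This defines an embedding $F \to L$,
which we treat as an inclusion. In particular, $F$ is a field.

Let $\ft \subseteq R_F$ be the set of all $\sum r_i \otimes q_i$ such that
$\sum r_iq_i(j) = 0$ for all $j$ in some nonzero $G$-ideal on which the $q_i$
are defined. Note that $\ft$ does not depend on $P$. The proof of the following
lemma is an equivariant form of Martindale's argument on relations of minimal
length \cite{M69}.

\begin{lem} \label{L:core}
The set $\ft$ is a $G$-ideal of $R_F$ with $\ft \cap R = 0$, and
$N_P\byG = \ft \otimes_F L$ for all $P \in \Spec_0 R$.
\end{lem}

\begin{proof}
Consider the homomorphism $\phi \colon R \to A \otimes \k[G]$ induced by
$\Delta_R$, and its $L$-linear extension $\Phi \colon R_L \to A \otimes \k[G]$.
Then $\Ker \phi = P\byG = 0$ and $\Ker \Phi = N_P\byG$. For a nonzero $G$-ideal
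$J$, equation \eqref{E:stable} gives
$\phi(J)\,\k[G] = ((J+P)/P) \otimes \k[G]$. So $\phi(J)$ has zero annihilator in
$A \otimes \k[G]$ by (C1). If $q \in F$ is defined on $J$, then equivariance
gives $\phi(q(j)) = q\,\phi(j)$ for $j \in J$. Therefore
\[
\Phi\Big(\sum r_i \otimes q_i\Big)\,\phi(j) = \phi\Big(\sum r_iq_i(j)\Big)\,,
\]
and it follows that $\ft = R_F \cap \Ker\Phi$. Thus $\ft$ is a $G$-ideal,
$\ft \cap R = 0$ and $R_F/\ft \cong F\phi(R)$.

It remains to show that $F\phi(R) \otimes_F L \to A \otimes \k[G]$ is injective.
If not, there is a nontrivial relation $\sum l_ix_i = 0$ with
$x_i \in F\phi(R)$ and with $l_1,\dots,l_n \in L$ independent over $F$.
Multiplying by $\phi(j)$, for a suitable $j$ in a suitable nonzero $G$-ideal, we
may assume that all $x_i$ lie in $\phi(R)$. Then
\[
M = \Big\{ (r_1,\dots,r_n) \in R^n \;\Big|\; \sum r_i \otimes l_i \in \Ker\Phi \Big\}
\]
is a nonzero $G$-stable subbimodule of $R^n$. Choose such a relation with $n$
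minimal. The first projection then maps $M$ isomorphically onto a nonzero
$G$-ideal $J$. Hence $M = \{ (q_1(j),\dots,q_n(j)) \mid j \in J \}$ with
$q_i \in F$ and $q_1 = 1$. This gives $(\sum q_il_i)\,\phi(J) = 0$, and so
$\sum q_il_i = 0$, a contradiction.
\end{proof}

\subsection{} \label{SS:points}
Let $K$ be an extension field of $F$. A \emph{$K$-point} of the stratum is a
prime $N$ of $R_K$ such that
\[
\cC(R_K/N) = K \qquad \text{and} \qquad N\byG = \ft \otimes_F K\,.
\]
By Lemma~\ref{L:core}, $N_P$ is an $L$-point. If $N$ is a $K$-point, then so is
$g.N$ for $g \in G(K)$. By (C3), $N \otimes_K K'$ is a $K'$-point for every
field $K' \supseteq K$.

\begin{lem} \label{L:points}
Let $N$ be a $K$-point and put $P = N \cap R$. Then $P \in \Spec_0 R$, and
$N = N_P \otimes_L K$ for some $F$-embedding of $L = \cC(R/P)$ in $K$.
\end{lem}

\begin{proof}
The ideal $P$ is prime and $P\byG = \ft \cap R = 0$. By (C2), the embedding
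$R/P \to R_K/N$ extends to $A = \til{R/P}$ and sends $L$ into $K$. If $q \in F$
is defined on $J$ and $j \in J \setminus P$, then
$q(j) \otimes 1 - j \otimes q \in \ft \subseteq N$. This shows that $L \to K$ is
$F$-linear. The resulting surjection $A \otimes_L K \to R_K/N$ is injective by
(C3), and the lemma follows.
\end{proof}

\subsection{} \label{SS:Capelli}
Let $V \subseteq R$ be a finite-dimensional $G$-stable subspace containing $1$.
For a $K$-point $N$, put $N_V = N \cap V_K$. The Capelli polynomials define
$G$-equivariant linear maps
$\mu_e \colon \bigwedge^e V \otimes R^{\otimes e} \to R$,
\[
\mu_e(v_1 \wedge \dots \wedge v_e\,;\, r_1,\dots,r_e) =
\sum_{\sigma \in S_e} \sgn(\sigma)\, v_{\sigma(1)}r_1 \cdots v_{\sigma(e)}r_e\,.
\]
By (C5), the codimension $d \ge 1$ of $N_V$ in $V_K$ is the largest $e$ for
which the image of $\mu_e$ is not contained in $N$. This image is $G$-stable, so
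it lies in $N$ only if it is zero. Therefore $d$ is independent of $K$ and $N$.

Let $\Gr_V$ be the Grassmannian, over $F$, of subspaces of codimension $d$ in
$V_F$. Then $N_V \in \Gr_V(K)$. Via the Pl\"ucker embedding, the elements of
$T_m = (\bigwedge^d V_F)^{\otimes m}$ define forms of degree $m$ on $\Gr_V$, and
every closed subscheme is cut out by such forms. For
$f = w_1 \otimes \dots \otimes w_m$ and
$\br = (\br_1,\dots,\br_m) \in (R^d)^m$, put
\[
f[\br] = \mu_d(w_1;\br_1) \cdots \mu_d(w_m;\br_m)\,.
\]
We extend this linearly, so that $f[\br] \in R_K$ for $f \in T_m \otimes_F K$.

The Pl\"ucker coordinates of $N_V$ are given by the linear form
$\lambda \colon \bigwedge^d V_K \to \bigwedge^d (V_K/N_V) \cong K$. Since
$\mu_d$ is alternating in the $v_i$, we have
$\mu_d(w;\br_1) + N = \lambda(w)\,u(\br_1)$ for certain elements
$u(\br_1) \in R_K/N$ that do not depend on $w$. These elements span a nonzero
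right ideal of the prime ring $R_K/N$, and such a right ideal is not nilpotent.
Hence, for $f \in T_m \otimes_F K$,
\begin{equation} \label{E:vanish}
\text{$f$ vanishes at $N_V$} \iff \text{$f[\br] \in N$ for all $\br$.}
\end{equation}

\begin{prop} \label{P:XV}
There is a $G$-stable locally closed subscheme $X_V \subseteq \Gr_V$ such that,
for every $K \supseteq F$ and every $K$-point $N$, the scheme-theoretic orbit of
$N_V$ under $G_K$ is $X_V \times_F K$. In particular, $X_V$ is a
quasi-projective homogeneous space over $F$.
\end{prop}

\begin{proof}
Put $Z_m = \{ f \in T_m \mid f[\br] \in \ft \text{ for all } \br \}$. This
definition commutes with extension of scalars from $F$ to any commutative
$F$-algebra. As $\ft$ is $G$-stable and $(f,\br) \mapsto f[\br]$ is equivariant,
it follows that $Z_m$ is $G$-stable. Let $Y \subseteq \Gr_V$ be the closed
subscheme cut out by all $Z_m$.

Let $N$ be a $K$-point. The elements of $T_m \otimes_F K$ that vanish on the
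orbit map $G_K \to \Gr_V \times_F K$, $g \mapsto g.N_V$, form the largest
$G$-stable subspace $Z$ that vanishes at $N_V$. By \eqref{E:vanish}, we have
$Z_m \otimes_F K \subseteq Z$. Conversely, the elements $f[\br]$ with $f \in Z$
span a $G$-stable subspace of $N$. This subspace lies in
$N\byG = \ft \otimes_F K$, and so $Z = Z_m \otimes_F K$. Thus the
scheme-theoretic image of the orbit map is $Y_K = Y \times_F K$, whichever
$K$-point we started with.

The group $G$ acts on $V$ through some $G_\alpha$. The orbit map of
$G_{\alpha,K}$ is the quotient map by the stabilizer, which is faithfully flat,
followed by an immersion \cite[III, \S3, no.~5]{DG}. Hence the orbit of $N_V$ is
a dense open subscheme of $Y_K$. Two dense open orbits meet and therefore
coincide. So all $K$-points give the same orbit $O_K \subseteq Y_K$, and the
formation of $O_K$ commutes with extension of $K$.

Let $X_V \subseteq Y$ be the union of the images of all $O_K$. It is open,
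because the projections $Y_K \to Y$ are open. Suppose that $y \in Y_K$ and
$y' \in O_{K'}$ have the same image in $Y$. Then there are a field $K''$,
$F$-embeddings of $K$ and $K'$ in $K''$, and a point $z \in Y(K'')$ that induces
both $y$ and $y'$. Since $y' \in O_{K'}$, the point $z$ lies in $O_{K''}$, and
hence $y \in O_K$. This proves that $X_V \times_F K = O_K$.
\end{proof}

\subsection{} \label{SS:system}
The subspaces $V$ form a directed set with union $R$. Let $V \subseteq V'$, let
$B$ be a commutative $F$-algebra, and let $W \in X_{V'}(B)$. So $W$ is a direct
summand of $V'_B$. After a faithfully flat extension of $B$, it becomes a
$G$-translate of the module obtained from some $N_{V'}$ by extending scalars.
By descent, $V'_B/(W + V_B)$ is projective and $W \cap V_B \in X_V(B)$. The
projectivity ensures that forming $W \cap V_B$ commutes with base change. We
therefore have equivariant $F$-morphisms
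\[
X_{V'} \longrightarrow X_V\,, \qquad W \mapsto W \cap V_B\,,
\]
and they make $(X_V)$ an inverse system.

Suppose that $N$ is a $K$-point and that $W_V \in X_V(K)$ is a compatible family.
The set
\begin{equation} \label{E:transporter}
\bigcap_V\, \{ g \in G_K \mid g.N_V = W_V \}
\end{equation}
is the intersection of a downward directed family of nonempty closed subschemes
of the affine scheme $G_K$. Hence it is a nonempty closed subscheme.

\subsection{Proof of Theorem~\ref{T:strata}}
For $P \in \Spec_0 R$, let $c_V(P) \in |X_V|$ be the point underlying
$(N_P)_V \in X_V(L)$. By Lemma~\ref{L:points}, $c_V(N \cap R)$ is the point
underlying $N_V$, for every $K$-point $N$. Applying this to $N = g.N_P$, we see
that $c = (c_V)$ is $G(\k)$-equivariant.

\subsubsection{Surjectivity}
Let $(x_V) \in \varprojlim |X_V|$. Choose a field $K$ that contains
$\varinjlim \kappa(x_V)$ and admits a $K$-point $N$. The $x_V$ then define a
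compatible family $W_V \in X_V(K)$. After enlarging $K$, we may choose
$g \in G(K)$ in \eqref{E:transporter}. Then $P = g.N \cap R$ satisfies
$c_V(P) = x_V$ for all $V$.

\subsubsection{Topology}
By \eqref{E:vanish}, a form $f \in T_m$ vanishes at $c_V(P)$ if and only if
$N_P$ contains all the elements $f[\br] \in R_F$. Let
$y = \sum r_i \otimes q_i \in R_F$, with all $q_i$ defined on the nonzero
$G$-ideal $J$. By (C1), we have $y \in N_P$ if and only if
$\sum r_iq_i(j) \in P$ for all $j \in J$. This is a closed condition on $P$, and
so $c$ is continuous.

Conversely, let $r \in V$. Then $\{ P \in \Spec_0 R \mid r \in P \}$ is the
preimage under $c_V$ of the closed set of subspaces that contain $r$. These
sets separate the points of $\Spec_0 R$ and generate its closed sets. Therefore
$c$ is injective and is a homeomorphism.

\subsubsection{Hearts}
The residue field $L_V = \kappa(c_V(P))$ is the smallest field between $F$ and
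$L$ over which the subspace $N_P \cap V_L$ is defined. Given $l \in L$, choose
$r,s \in R$ with $r \notin P$ and $l(r+P) = s+P$, and choose $V$ containing $r$
and $s$. The images of $r$ and $s$ in $V_L/(N_P \cap V_L)$ are defined over
$L_V$. The first is nonzero and the second is $l$ times the first. Hence
$l \in L_V$, and so $L = \bigcup_V L_V$.

\subsubsection{Finiteness}
Fix a $K$-point $N$ and let $S_V \subseteq G_K$ be the stabilizer of $N_V$. Over
$K$, the map $X_{V'} \to X_V$ is the projection $G_K/S_{V'} \to G_K/S_V$. If $G$
is of finite type, then the decreasing family of closed subschemes $S_V$ is
eventually constant. The transition maps are then eventually isomorphisms over
$K$, and hence over $F$. This proves (a).

If $\dim G < \infty$, then $\dim X_V$ is increasing and bounded, hence eventually
constant. From that point on, $S_V/S_{V'}$ is a finite scheme. The pullback of
$G_K/S_{V'} \to G_K/S_V$ along the faithfully flat map $G_K \to G_K/S_V$ is the
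projection $G_K \times (S_V/S_{V'}) \to G_K$. By descent, $X_{V'} \to X_V$ is
finite. Therefore $X = \varprojlim X_V$ is a scheme, with
$|X| = \varprojlim |X_V|$ and with the direct limits as residue fields
\cite[\S8.2]{EGA}. It is covered by spectra of almost affine $F$-algebras. So
$X$ is a Jacobson scheme whose closed points are the points with residue field
algebraic over $F$. This proves (b). \qed

\subsection{}
If $G$ is a split torus, then $X_I$ is a torsor under a split quotient torus. By
Hilbert's Theorem 90, $X_I$ is the spectrum of a Laurent polynomial algebra over
$F$, as in \cite{GL00} and \cite{L14}. For other groups, $X_I$ need not be
affine. For example, let $G = \mathrm{GL}_n$ act linearly on the variables $x_i$
of $R = \k[x_1,\dots,x_n][y^{\pm1};\sigma]$, fixing $y$, where
$\sigma(x_i) = qx_i$ and $q \in \k^\times$ is not a root of unity. Then $X_0$ is
the projective space $\mathbb{P}^{n-1}$.

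\section{Proof of Theorem~\ref{T:main} in finite dimension} \label{S:proof}

Throughout this section, $\dim G < \infty$. Thus $\k[G]$ and $\cO$ are almost
affine, and $\Gamma^0$ is dense in $\Spec \cO$.

\subsection{}
The group $\Gamma = G(\Omega) \rtimes \Aut(\Omega/\k)$ acts on $R_\Omega$ by ring
automorphisms:
\[
(g,\sigma).(r \otimes \omega) = \sum r_0 \otimes g(r_1)\sigma(\omega)\,.
\]
The subgroup $\Gamma^0$ is normal in $\Gamma$. For an ideal $\fa$ of $R_\Omega$,
put
\[
\fa\byO = \bigcap_{g \in \Gamma^0} g.\fa \qquad \text{and} \qquad
\fa^\flat = (\fa \cap R)\byG\,.
\]
If $J$ is a $G$-ideal of $R$, then $J_\Omega$ is $\Gamma$-stable. Hence
$(\tau.\fa)^\flat = (\fa\byO)^\flat = \fa^\flat$ for all $\tau \in \Gamma$.

\begin{lem} \label{L:Gamma}
Let $Q'$ be a prime of $R_\Omega$.
\begin{enumerate}
\item The ring $S = (R_\Omega/Q') \otimes_\Omega \cO$ is prime. The map
$\psi \colon R_\Omega \to S$ induced by $\Delta_R$ satisfies
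$S = \psi(R_\Omega)\cO$, and its kernel is $Q'\byO$. In particular, $Q'\byO$ is
prime.
\item If $\fa$ is an ideal of $R_\Omega$ with $\fa^\flat \subseteq Q'$, then
$\fa\byO \subseteq \tau.Q'$ for some $\tau \in \Gamma$.
\item For $a \in R_\Omega$, the ideal generated by $\Gamma^0.a$ has finitely many
$\Gamma$-conjugates.
\end{enumerate}
\end{lem}

\begin{proof}
(a) View the elements of $S$ as functions $\Gamma^0 \to R_\Omega/Q'$. Since $\cO$
is a domain, any two nonzero elements of $S$ are both nonzero at some point.
Hence $S$ is prime. The function $\psi(x)$ is $g \mapsto g.x + Q'$, which gives
the kernel. The equality $S = \psi(R_\Omega)\cO$ follows from \eqref{E:stable}.

(b) Regard $\cH = \Omega \otimes \k[G] \otimes \Omega$ as an $\Omega$-algebra via
the first factor. It is almost affine, and its $\Omega$-points are the pairs
$(g,\sigma) \in \Gamma$. Consider the ring homomorphism
\[
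\delta \colon R_\Omega \to (R_\Omega/\fa) \otimes_\Omega \cH\,, \qquad
r \otimes \omega \mapsto \sum (r_0 + \fa) \otimes (1 \otimes r_1 \otimes \omega)\,.
\]
Its kernel is $\fa^\flat \otimes \Omega \subseteq Q'$, and the value of
$\delta(x)$ at $\tau \in \Gamma$ is $\tau.x + \fa$. By (Z), the target has a
prime $\fQ$ with $\delta^{-1}(\fQ) \subseteq Q'$. Let $\fq \in \Spec \cH$ be the
contraction of $\fQ$, and let $Z \subseteq \Gamma$ be the set of $\Omega$-points
of $\cH/\fq$. As $\fq$ is the intersection of the kernels of these points, we
obtain
\[
\bigcap_{\tau \in Z} \tau^{-1}.\fa =
\delta^{-1}\big( (R_\Omega/\fa) \otimes_\Omega \fq \big) \subseteq Q'\,.
\]
In the domain $\cH/\fq$, the image of the last factor of $\cH$ is algebraic over
$\Omega$ and so lies in $\Omega$. Therefore all $(g,\sigma) \in Z$ have the same
$\sigma$. Moreover, $\Spec \cH/\fq$ is irreducible, so it maps to a single
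component of each $G_{\alpha,\Omega}$. It follows that
$Z \subseteq \Gamma^0\tau_0$ for some $\tau_0 \in \Gamma$. Hence
$\tau_0^{-1}.(\fa\byO) \subseteq Q'$.

(c) Choose a finite-dimensional $G$-stable $V \subseteq R$ with $a \in V_\Omega$,
and choose $\alpha$ so that $G$ acts on $V$ through $G_\alpha$. The span
$W \subseteq V_\Omega$ of $\Gamma^0.a$ is defined over a finite extension of
$\k$, so it has finitely many conjugates under $\Aut(\Omega/\k)$. Each of them is
stable under $\Gamma^0$ and hence, by density, under $G_\alpha^0(\Omega)$. This
subgroup has finite index in $G_\alpha(\Omega)$. Thus the $\Gamma$-orbit of $W$
is finite.
\end{proof}

\subsection{}
The following theorem says that the image under $\gamma$ of a nonempty open
subset of $\bV(P)$ contains a nonempty open subset of the closure of $P\byG$.

\begin{thm} \label{T:Chevalley}
Assume that $\dim G < \infty$. Let $P \in \Spec R$ and let $E$ be an ideal of $R$
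with $E \nsubseteq P$. Then there is a $G$-ideal $D \nsubseteq P$ with the
following property: every $G$-prime $J$ with $J \supseteq P\byG$ and
$J \nsupseteq D$ is the core of a prime $Q$ with $Q \supseteq P$ and
$Q \nsupseteq E$.
\end{thm}

\begin{proof}
Call a $G$-prime \emph{good} if it is the core of such a $Q$. By (Z), there is a
prime $P'$ of $R_\Omega$ with $P' \cap R = P$. Put $P_0 = P'\byO$.

\emph{Step 1: there is an element $a \in R_\Omega \setminus P_0$ such that
$(Q')^\flat$ is good for every prime $Q' \supseteq P_0$ with $a \notin Q'$.}

Let $S = (R_\Omega/P') \otimes_\Omega \cO$ and $\psi \colon R_\Omega \to S$ be as
in Lemma~\ref{L:Gamma}(a), so that $\Ker\psi = P_0$. There is a second
centralizing homomorphism, $\iota \colon R \to S$,
$r \mapsto (r + P') \otimes 1$, and its kernel is $P$. Apply
Proposition~\ref{P:LO} to $\psi(R_\Omega) \subseteq S$ and the nonzero ideal
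$\iota(E)S$. We obtain an element $a \notin P_0$ such that each prime
$Q' \supseteq P_0$ with $a \notin Q'$ equals $\psi^{-1}(\fQ)$ for some prime
$\fQ \nsupseteq \iota(E)$ of $S$. The prime $Q = \iota^{-1}(\fQ)$ contains $P$
but not $E$. For every $G$-ideal $J$ of $R$, equation \eqref{E:stable} gives
$\psi(J)\cO = \iota(J)\cO$. Hence $J \subseteq Q$ if and only if
$J \subseteq Q'$. Therefore $Q\byG = (Q')^\flat$, as required.

\emph{Step 2: construction of $D$.}

Let $\fa$ be the ideal generated by $\Gamma^0.a$, and let $\sA$ be its
$\Gamma$-orbit, which is finite by Lemma~\ref{L:Gamma}(c). For a prime $Q'$ of
$R_\Omega$, let $\sA(Q')$ be the set of members of $\sA$ that are not contained
in $Q'$. So $\fa \in \sA(P_0)$. Let $\fb$ be the product, in any order, of the
members of $\sA(P_0)$, and put
\[
\fd = \sum_{\tau \in \Gamma} \tau.\fb\,, \qquad D = \fd^\flat\,.
\]
Since $P_0$ is prime, $\fb \nsubseteq P_0$. The ideal $\fd$ is $\Gamma$-stable.
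If $D \subseteq P$, then Lemma~\ref{L:Gamma}(b) would give $\fd \subseteq P'$ and
hence $\fd \subseteq P_0$, which is false. Thus $D \nsubseteq P$.

\emph{Step 3: every $G$-prime $J \supseteq P\byG$ with $J \nsupseteq D$ is good.}

By surjectivity of $\gamma$ and (Z), we have $J = (Q')^\flat$ for some prime $Q'$
of $R_\Omega$. By Lemma~\ref{L:Gamma}(a), we may assume that $Q'$ is
$\Gamma^0$-stable. Since $(P')^\flat = P\byG \subseteq Q'$,
Lemma~\ref{L:Gamma}(b) allows us to replace $Q'$ by a $\Gamma$-conjugate that
contains $P_0$. This conjugate is still $\Gamma^0$-stable.

As $J \nsupseteq D$, we have $Q' \nsupseteq \fd$, and so
$Q' \nsupseteq \tau.\fb$ for some $\tau \in \Gamma$. Therefore
\[
\tau.\sA(P_0) \subseteq \sA(Q') \subseteq \sA(P_0)\,.
\]
The outer sets are finite of the same size, so $\sA(Q') = \sA(P_0)$. In
particular, $\fa \nsubseteq Q'$. Since $Q'$ is $\Gamma^0$-stable, this means that
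$a \notin Q'$. By Step 1, $J$ is good.
\end{proof}

\subsection{Equivalence of (a), (b) and (c)}
Conditions (b) and (c) of Theorem~\ref{T:main} are equivalent by
Theorem~\ref{T:strata}(b). If (b) holds, then
$\{P\} = \gamma^{-1}(I) \cap \bV(P)$ is locally closed, which is (a).

Now assume (a). Then $\{P\}$ is locally closed in $\Spec_I R$, so $P$ is maximal
in $\Spec_I R$ by Theorem~\ref{T:strata}(b). Let $E$ be the intersection of all
primes that properly contain $P$. Then $E \nsubseteq P$, and $P$ is the only
prime that contains $P$ but not $E$. With $D$ as in Theorem~\ref{T:Chevalley}, it
follows that $I$ is the only $G$-prime that contains $I$ but not $D$. Thus $I$ is
locally closed in $\GSpec R$. \qed

\subsection{Proof of Corollary~\ref{C:orbit}} \label{SS:orbits}
Put $I = P\byG$, so that $\cC_G(R/I) = \k$. The rational primes in $\Spec_I R$
are its $\k$-points in the sense of \S\ref{SS:points}. For any two of them, the
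nonempty closed subscheme \eqref{E:transporter} of $G$ has a $\k$-point, because
$\k[G]$ is almost affine. Hence
\[
G(\k).P = \Rat R \cap \Spec_I R\,.
\]
Rational primes are maximal in their strata, so $\{P\} = G(\k).P \cap \bV(P)$.
Thus $P$ is locally closed in $\Rat R$ if its orbit is.

Conversely, suppose that $\{P\} = \Rat R \cap (\bV(P) \setminus \bV(E))$ for some
ideal $E$, and choose $D$ as in Theorem~\ref{T:Chevalley}. Let $P_1$ be a
rational prime in $\bV(I) \setminus \bV(D)$, and put $J = P_1\byG$. The locally
closed subset $\Spec_J R \cap (\bV(P) \setminus \bV(E))$ of $\Spec_J R$ is
nonempty. Since $J$ is $G$-rational, Theorem~\ref{T:strata}(b) shows that this
subset contains a rational prime. That prime must be $P$, and so $J = I$.
Therefore $G(\k).P = \Rat R \cap (\bV(I) \setminus \bV(D))$. \qed

\section{Groups of infinite dimension} \label{S:infinite}

We now assume that $\dim G = \infty$ and prove the last statement of
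Theorem~\ref{T:main}.

\subsection{}
An action of a quotient of $G$ is also an action of $G$, with the same stable
ideals. So we may assume that $\k[G]$ is the union of a chain of finitely
generated Hopf subalgebras $\k[G_n]$ with $\dim G_n \to \infty$. Then $\Gamma^0$
maps onto each $G_n^0(\Omega)$. Put $L = \Fract \cO$, a field of countably
infinite transcendence degree over $\Omega$. The group $\Gamma^0$ acts on
$\Omega \otimes \k[G]$, on $\cO$ and on $L$ by left translations,
$({}^g\!f)(x) = f(g^{-1}x)$. The action on $L$ is faithful and its fixed field is
$\Omega$.

The next lemma uses a construction of invariant valuations that goes back to
Sumihiro \cite{S74}.

\begin{lem} \label{L:valuation}
There are a $\Gamma^0$-stable $\Omega$-subalgebra $B \subseteq L$ with
$B\cO = L$ and nonzero $\Gamma^0$-stable primes $\fp_1,\fp_2,\dots$ of $B$ with
$\bigcap_n \fp_n = 0$.
\end{lem}

\begin{proof}
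Choose a transcendence basis $x_1,x_2,\dots \in \cO$ of $L$ over $\Omega$. Order
the group $\Lambda = \bigoplus_{i \ge 1} \mathbb{Q}e_i$ by the sign of the last
nonzero coordinate. It is the union of the convex subgroups
$\Lambda_n = \bigoplus_{i \le n} \mathbb{Q}e_i$. There is a valuation
$w \colon L^\times \to \Lambda$, trivial on $\Omega$, with $w(x_i) = -e_i$. For
$0 \neq f \in \cO$, put
\[
v(f) = \min_{g \in \Gamma^0} w({}^g\!f)\,.
\]
The minimum exists, because the translates of $f$ span a finite-dimensional
$\Omega$-space and $w$ takes finitely many values on such a space. The elements
of this space with $w > v(f)$, together with $0$, form a proper subspace. So for
large $n$, the minimum is attained on the preimage of a nonempty open subset of
the irreducible variety $G_n^0(\Omega)$. Any two such subsets meet, whence
$v(ff') = v(f) + v(f')$. Clearly $v(f+f') \ge \min\{v(f),v(f')\}$. Thus $v$
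extends to a $\Gamma^0$-invariant valuation of $L$ with $v(x_i) \le -e_i$.

Let $B$ be the valuation ring of $v$. Each $f \in L$ satisfies $f/x_i \in B$ for
large $i$, so $B\cO = L$. Let $\fp_n$ consist of $0$ and all $f$ such that $v(f)$
exceeds every element of $\Lambda_n$. This is a $\Gamma^0$-stable prime of $B$
containing $x_{n+1}^{-1}$, and $\bigcap_n \fp_n = 0$.
\end{proof}

\subsection{}
Put $T = B \otimes \k[G] = B \otimes_\Omega (\Omega \otimes \k[G])$. The group
$\Gamma^0$ acts diagonally on $T$, and $G$ acts on the factor $\k[G]$ by right
translations. The two actions commute. Hence $G$ acts on the skew group ring
\[
R = T \rtimes \Gamma^0\,,
\]
fixing $B$ and $\Gamma^0$ elementwise.

The maps $B \subseteq L$ and $\Omega \otimes \k[G] \to \cO$ give a
$\Gamma^0$-equivariant surjection $T \to B\cO = L$. It extends to a surjection
$R \to L \rtimes \Gamma^0$. Let $P$ be the kernel. Since $\Gamma^0$ acts
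faithfully on the field $L$, the ring $L \rtimes \Gamma^0$ is simple, with center
$\Omega$. So $P$ is a rational maximal ideal of $R$, and $P \cap B = 0$.

\begin{lem} \label{L:meets}
Every nonzero $G$-ideal $J$ of $R$ meets $B$ nontrivially.
\end{lem}

\begin{proof}
Choose $0 \neq x = \sum_g t_g\,g \in J$ with support of minimal size. We may
assume that $t_1 \neq 0$. For $h \in \Omega \otimes \k[G]$, the element
$hx - xh = \sum_g t_g(h - {}^g h)\,g$ of $J$ has smaller support and is therefore
zero. Translation by $g \neq 1$ has no fixed point on $G_\Omega$ over any field,
so the elements $h - {}^g h$ generate the unit ideal of $\Omega \otimes \k[G]$.
Hence $t_g = 0$ for $g \neq 1$, and $J \cap T \neq 0$. Now $J \cap T$ is a Hopf
submodule of $B \otimes \k[G]$. By the structure theorem for Hopf modules
\cite[1.9.4]{Mo93}, it equals $(J \cap B) \otimes \k[G]$.
\end{proof}

\subsection{End of proof}
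Lemma~\ref{L:meets} shows that $P\byG = 0$. For each $n$, the $G$-ideal
$(\fp_n \otimes \k[G]) \rtimes \Gamma^0$ meets $B$ in $\fp_n$. Enlarge it to a
$G$-ideal $J_n$ that is maximal subject to $J_n \cap B = \fp_n$. Since $\fp_n$ is
a nonzero prime, $J_n$ is a nonzero $G$-prime. The $G$-ideal $\bigcap_n J_n$
meets $B$ in $\bigcap_n \fp_n = 0$, so it is zero by Lemma~\ref{L:meets}.
Therefore $P\byG = 0$ is not locally closed in $\GSpec R$. This completes the
proof of Theorem~\ref{T:main}. \qed

\end{document}
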